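\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\opt}{\mathrm{OPT}}

\begin{document}

\title{A Direct Proof of Efficiency in Uncertain Collaborative Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Direct Proof of Efficiency in Collaborative Environments}
\institute{}
\maketitle

\begin{abstract}
Suppose that players divide their effort among projects and that every project
pays each participant at least her marginal contribution. Bachrach, Syrgkanis
and Vojnovi\'c showed that every equilibrium then attains half of the optimal
welfare, even when abilities and budgets are private. The known proof combines a
submodularity inequality with an extension theorem, in which each player samples
fictitious types for her opponents. We give a self-contained proof that drops
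the second ingredient. For each type profile, the optimum is at most the
expected equilibrium value plus the interim utilities of those types, and the
result is the average of this bound. One argument covers Bayes-Nash equilibria,
coarse correlated equilibria and soft budget constraints.
\end{abstract}

\section{Introduction}

Contributors to a Q\&A forum choose which questions to answer, and researchers
choose which papers to work on. In both settings a project creates value that is
divided by a fixed local rule, and participants know little about each other's
skills or available time. How much value is lost when they act selfishly?

The main result of Bachrach, Syrgkanis and Vojnovi\'c
\cite[Theorem~2 and Corollary~1]{BSV} is that the loss is at most one half,
provided that the rule pays marginal contributions or more. They show that the
game is universally $(1,1)$-smooth and then invoke the extension theorems of
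Roughgarden \cite{R09,R12} and Syrgkanis \cite{S12}.

The Bayesian extension addresses an apparent obstacle. One would like each
player to deviate to her part of the optimum, but that part depends on types she
cannot see. The standard remedy is to let her simulate them. No remedy is needed
if we fix the benchmark first. Her part of a fixed benchmark is a single
feasible action, and her interim utility is at least the payoff of \emph{every}
feasible action.

\paragraph{}\textbf{Our Results.} We work in the model of \cite{BSV}, with
arbitrary independent type distributions, and use no outside theorem.

\textbf{1. Marginal Contribution without Sampling.} We prove both the smoothness
statement and the factor $1/2$. The whole argument is the chain
\[
V(a)\;\le\;\E[V(q)]+\sum_i\E[u_i(a_i,q_{-i})]\;\le\;\E[V(q)]+\sum_i U_i(t_i).
\]
Here $V$ is the total value, $q$ is the random equilibrium outcome, $a$ is any
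outcome feasible for a fixed type profile $t$, and $U_i(t_i)$ is the interim
utility of type $t_i$. The first inequality is the classical telescoping bound
for submodular functions, which already gives smoothness. We shorten its
derivation but claim no new idea for it. The simplification lies in the second
inequality: it is the definition of equilibrium, and it replaces the extension
theorems.

\textbf{2. Uniformly Hard Projects.} A separate result of \cite{BSV} asserts
$94\%$ efficiency for values of constant elasticity. We do not reprove it,
because a six-player instance shows that it fails as stated. The main result is
unaffected.

\textbf{3. Soft Budget Constraints.} The analogue of the main result for effort
costs is only sketched in \cite{BSV}, where it requires redoing the sampling
argument. Here it follows by subtracting the costs from the chain above.

\paragraph{}\textbf{Related Work.} The telescoping bound goes back to Nemhauser,
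Wolsey and Fisher \cite{NWF}, for whom it is one of the equivalent definitions
of a monotone submodular set function. Vetta \cite{V02} used it to obtain the
factor $1/2$ for valid utility games, and Roughgarden \cite{R09} extended that
bound to coarse correlated equilibria. Syrgkanis \cite{S12} treated private
abilities and budgets under proportional sharing. More recently, Fujii
\cite{F25} used smoothness arguments to obtain the factor $1/2$ for several
kinds of mediated equilibria in Bayesian valid utility games. The shortest
previous proof of the Bayesian bound that we know is the telescoping bound
followed by the sampling argument of \cite{R12,S12}.

The idea of charging a benchmark to interim utilities comes from auction theory.
Closest to our argument is the value and revenue covering analysis of Hartline,
Hoy and Taggart \cite{HHT} for single-dimensional bidders. Our second inequality
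plays the role of their value covering. Nguyen Kim Thang \cite{T17} uses
equilibrium payoffs in a similar spirit, as dual variables of configuration
linear programs. We need neither threshold prices nor a linear program, and to
our knowledge this route has not been written down for collaboration games or
for universal smoothness.

\section{Collaboration Model}

We recall the model of \cite{BSV}. There are players $1,\dots,n$ and finitely
many projects. Player $i$ works on a set $M_i$ of projects, and $N_j$ is the set
of participants in project $j$.

\paragraph{Player Abilities.} The type $t_i$ of player $i$ specifies her budget
and the effort she needs to reach each quality on each project. It thereby
determines a set $\Q_i(t_i)$ of feasible nonnegative quality vectors
$q_i=(q_i^j)_{j\in M_i}$. The shape of this set plays no role below. Let
$\Q(t)=\prod_i\Q_i(t_i)$.

A \emph{profile} is any nonnegative vector $q=(q_1,\dots,q_n)$, and $\vee$ is
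the coordinate-wise maximum. We identify $q_i$ with the profile in which only
player $i$ submits, and write $q_{-i}$ for $q$ with her submissions set to zero.
Thus $(a_i,q_{-i})=a_i\vee q_{-i}$.

\paragraph{Project Value Functions.} Project $j$ produces a value $v_j(q^j)$
from the qualities $q^j=(q_i^j)_{i\in N_j}$. Each $v_j$ is nondecreasing and has
diminishing returns, meaning that $v_j(w\vee z)-v_j(z)\le v_j(w\vee y)-v_j(y)$
whenever $y\le z$. Hence the total value $V(q)=\sum_j v_j(q^j)$ is nondecreasing
and satisfies
\begin{equation}\label{eq:dr}
V(w\vee z)-V(z)\le V(w\vee y)-V(y)\qquad\text{for all $w$ and all $y\le z$.}
\end{equation}

\paragraph{Local Value Sharing.} A sharing rule divides $v_j(q^j)$ into shares
$u_i^j(q^j)$, $i\in N_j$. The utility of a player who chooses a feasible action
is $u_i(q)=\sum_{j\in M_i}u_i^j(q^j)$. The rule has the \emph{marginal
contribution property} if $u_i^j(q^j)\ge v_j(q^j)-v_j(q^j_{-i})$ always holds.
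Summing over projects then gives
\begin{equation}\label{eq:mc}
u_i(q)\ge V(q)-V(q_{-i})\ge 0 .
\end{equation}

\paragraph{}\textbf{Social Welfare.} All value is distributed, so the welfare is
$\sum_i u_i(q)=V(q)$. The benchmark is $\opt(t)=\max_{a\in\Q(t)}V(a)$.

\paragraph{}\textbf{Equilibria.} We write $\theta$ for the random type profile,
whose coordinates are independent, and reserve $t$ for fixed type profiles. Let
$q\in\Q(\theta)$ be the random profile that is played, and let
\[
U_i(t_i)=\E[u_i(q)\mid\theta_i=t_i].
\]
Under mixed strategies $q_{-i}$ is independent of $\theta_i$. The definition of
a Bayes-Nash equilibrium therefore reads
\begin{equation}\label{eq:eq}
\E[u_i(a_i,q_{-i})]\le U_i(t_i)
\qquad\text{for all $i$, $t_i$ and $a_i\in\Q_i(t_i)$.}
\end{equation}
If each player has a single type and $q$ has an arbitrary joint distribution,
then \eqref{eq:eq} is the definition of a coarse correlated equilibrium, the
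limiting outcome of no-regret learning. We use nothing else about either
concept.\footnote{As usual, the quantities whose expectations we take are
assumed measurable. It suffices that \eqref{eq:eq} hold for almost every $t_i$.
The proof of Corollary~\ref{cor:main} only adds expectations of nonnegative
quantities, so it needs no integrability assumption.}

\section{Approximately Efficient Sharing Rules}

We first state the property established in \cite{BSV}. In a general game the
utility $u_i(\cdot\,;t_i)$ may depend on the player's own type. In a
collaboration game it equals $u_i(\cdot)$ whenever her action is feasible.

\begin{definition}[\cite{R12,S12}]
A game is \emph{universally $(\lambda,\mu)$-smooth} if each type profile $t$
admits some $a\in\Q(t)$ such that, for every type profile $t'$ and every
$q\in\Q(t')$,
\[
\lambda\,\opt(t)\le\mu\sum_i u_i(q;t'_i)+\sum_i u_i(a_i,q_{-i};t_i).
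\]
\end{definition}

\begin{theorem}\label{thm:main}
If the sharing rule has the marginal contribution property, then any two
profiles $a$ and $q$ satisfy
\begin{equation}\label{eq:key}
V(a)\le V(q)+\sum_i u_i(a_i,q_{-i}).
\end{equation}
In particular, the game is universally $(1,1)$-smooth.
\end{theorem}

\begin{proof}
By \eqref{eq:dr} and \eqref{eq:mc}, joining $a_i$ to any profile $z\ge q$ raises
the value by
\[
V(a_i\vee z)-V(z)\le V(a_i\vee q_{-i})-V(q_{-i})\le u_i(a_i,q_{-i}).
\]
Start at $q$ and join $a_1,\dots,a_n$ in turn. The final profile dominates $a$,
which proves \eqref{eq:key}. For smoothness, take $a$ optimal for $t$.
\qed
\end{proof}

\begin{corollary}\label{cor:main}
Under such a rule, every mixed Bayes-Nash equilibrium, and every coarse
correlated equilibrium of the complete information game, satisfies
\begin{equation}\label{eq:point}
\opt(t)\le\E[V(q)]+\sum_i U_i(t_i)\qquad\text{for every type profile $t$.}
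\end{equation}
Consequently $\E[V(q)]\ge\frac12\,\E[\opt(\theta)]$.
\end{corollary}

\begin{proof}
Fix $t$ and $a\in\Q(t)$. Taking the expectation of \eqref{eq:key} over $q$ and
applying \eqref{eq:eq} gives $V(a)\le\E[V(q)]+\sum_iU_i(t_i)$, which is
\eqref{eq:point}. Now average \eqref{eq:point} over $t$, using
$\sum_i\E[U_i(\theta_i)]=\sum_i\E[u_i(q)]=\E[V(q)]$.
\qed
\end{proof}

This completes the proof of the main result of \cite{BSV}.

\paragraph{Comparison with the Sampling Argument.} The earlier route from
\eqref{eq:key} to the factor $1/2$ has four steps.
\begin{enumerate}
\item Select an optimum $a^*(t)$ for every $t$, measurably in $t$.
\item Introduce an independent copy $\theta'$ of the type profile.
\item Apply the equilibrium condition to the randomized deviation
$a_i^*(\theta_i,\theta'_{-i})$.
\item Exchange $\theta_i$ with $\theta'_i$, so that the $n$ deviations become
parts of the single profile $a^*(\theta')$. Then sum and apply \eqref{eq:key}.
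\end{enumerate}
The proof above needs no selection, no second sample, no randomized deviation
and no exchange of variables. The deviations are parts of one profile from the
outset, because $a$ is a constant.

The bound \eqref{eq:point} also says more than its average. Its right-hand side
is a sum of functions of individual types. So the same equilibrium earns half of
the expected optimum under \emph{any} joint distribution of types that has the
given marginals.

\subsection{Approximate Marginal Contribution and Other Smooth Games}

If the rule pays only a $1/k$ fraction of each marginal contribution, the sums
in \eqref{eq:key} and \eqref{eq:point} acquire a factor $k$, and the guarantee
becomes $1/(k+1)$. More generally, the extension theorem quoted in \cite{BSV}
can itself be proved without sampling.

\begin{proposition}[\cite{R09,R12,S12}]
Consider a universally $(\lambda,\mu)$-smooth game with $\lambda>0$, $\mu\ge0$
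and independent types. Any equilibrium of either kind whose expected utilities
are finite has expected welfare $W\ge\frac{\lambda}{1+\mu}\E[\opt(\theta)]$.
\end{proposition}

\begin{proof}
Fix $t$ and the profile $a$ that smoothness provides. Apply the definition with
$t'=\theta$ and take expectations. At equilibrium
$\E[u_i(a_i,q_{-i};t_i)]\le U_i(t_i)$, where
$U_i(t_i)=\E[u_i(q;t_i)\mid\theta_i=t_i]$. Hence
$\lambda\,\opt(t)\le\mu W+\sum_iU_i(t_i)$. Average over $t$.
\qed
\end{proof}

\section{A Remark on Uniformly Hard Projects}

Let $Q_j=\sum_{i\in N_j}q_i^j$. For values $v_j=w_jQ_j^\alpha$ shared in
proportion to quality, Theorem~3 of \cite{BSV} states that every pure Nash
equilibrium attains a fraction $2^{1-\alpha}/(2-\alpha)\ge0.94$ of the optimum.
The following instance violates this bound.

\begin{example}
Take six players and six projects, with $v_j=\sqrt{Q_j}$. Every budget is $170$.
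A unit of quality costs player $i$ effort $15$ on project $i$ and effort $19$ on
any other project. Let her submit quality $5$ to project $i$ and quality $1$ to
each of the others. This exhausts her budget and makes every $Q_j=10$.

If her opponents submit a total of $R>0$ to a project, her share from quality
$x$ is $x/\sqrt{x+R}=\sqrt{x+R}-R/\sqrt{x+R}$, which is concave in $x$. At
$x+R=10$ its derivative is $(20-x)/(20\sqrt{10})$. This equals
$15/(20\sqrt{10})$ on project $i$ and $19/(20\sqrt{10})$ elsewhere. Her return
per unit of effort is thus the same positive number on all projects, and by
concavity the profile is a Nash equilibrium.

Its welfare is $6\sqrt{10}$. If instead each player $i$ works only on project
$i$, the welfare is $6\sqrt{170/15}$. The ratio is $\sqrt{15/17}<0.94$.
\qed
\end{example}

\section{Soft Budget Constraints}

Now replace the budgets by costs: a player of type $t_i$ pays
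$c_i(q_i;t_i)\ge0$ to submit $q_i$. The welfare becomes
$SW^t(q)=V(q)-\sum_ic_i(q_i;t_i)$, and $\opt(t)$ denotes its supremum. We assume
that the expected value and costs at equilibrium are finite. The following is
Lemma~2 of \cite{BSV}.

\begin{lemma}
Under a sharing rule with the marginal contribution property, every equilibrium
of either kind satisfies $\E[\opt(\theta)]\le\E[V(q)]+\E[SW^\theta(q)]$.
\end{lemma}

\begin{proof}
Let $U_i(t_i)$ be the interim utility net of cost. The equilibrium condition is
$\E[u_i(a_i,q_{-i})]-c_i(a_i;t_i)\le U_i(t_i)$. Fix $t$ and $a\in\Q(t)$, take
the expectation of \eqref{eq:key}, and subtract $\sum_ic_i(a_i;t_i)$ from both
sides. This gives $SW^t(a)\le\E[V(q)]+\sum_iU_i(t_i)$. Take the supremum over
$a$ and average over $t$.
\qed
\end{proof}

\section{Conclusion and Future Work}

Once the benchmark is fixed before the types are averaged, the efficiency of
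marginal contribution rules follows from diminishing returns and the definition
of equilibrium. Private information calls for no further construction.

Two questions remain. Independence was used only to write the equilibrium
condition in the form \eqref{eq:eq}. For correlated types the tight guarantee in
Bayesian valid utility games is $\Theta(1/\sqrt n)$ \cite{F25}. Does it have an
equally short proof? Also, what is the correct worst-case efficiency of
proportional sharing for values of constant elasticity?

\end{document}
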